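\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\argmin{\mathop{\rm arg\,min}\limits}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\A{\mathcal{A}}
\def\Pen{\mathrm{Pen}}
\def\ha{{\hat\alpha}}
\def\ba{{\bar\alpha}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{The exact price of adaptation for spectral regularizations
with unknown noise level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the data-driven choice of a spectral regularization in the model
$Y=X\beta+\sigma\xi$, where $\sigma$ is unknown and the spectrum of $X^\top X$
is arbitrary. Our penalty is the maximum of the unbiased risk penalty and a
Fisher-type quantile. It yields an oracle inequality with leading constant one
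for every family of ordered smoothers, and for large unordered families,
provided only that one residual degree of freedom is left. This removes the
additional hypotheses from the inequality of Golubev \cite{G2} and reduces both
its oracle risk and its remainder. A lower bound, valid for every spectrum and
all estimators, shows that the resulting price of adaptation is asymptotically
exact up to a factor arbitrarily close to one.
\end{abstract}

\section{Introduction and main results}

Suppose we observe
\[
Y=X\beta+\sigma\xi ,
\]
where $X$ is a known $n\times p$-matrix of rank $p$, $\xi$ is a standard
Gaussian vector, and both $\beta\in\mathbb R^p$ and $\sigma>0$ are unknown. Let
$\lambda(1)\ge\dots\ge\lambda(p)>0$ and $\psi_1,\dots,\psi_p$ be the eigenvalues
and orthonormal eigenvectors of $X^\top X$, and put
$\beta(k)=\ip{\beta}{\psi_k}$. Complete the vectors $X\psi_k/\sqrt{\lambda(k)}$
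to an orthonormal basis of $\mathbb R^n$. In this basis $Y$ has the coordinates
\[
z(k)=\theta(k)+\sigma\xi(k),\qquad k=1,\dots,n,
\]
where $\theta(k)=\sqrt{\lambda(k)}\beta(k)$ for $k\le p$, $\theta(k)=0$ for
$k>p$, and $\xi(k)$ are i.i.d.\ $\mathcal N(0,1)$.

The least squares estimate $\hat\beta_0$ has the risk
$\sigma^2\sum_k\lambda^{-1}(k)$, which is too large in ill-posed problems. One
therefore damps its coefficients with a \emph{filter}, that is, a sequence
$1\ge h(1)\ge\dots\ge h(p)\ge0$, extended by zero for $k>p$. A family of filters
$h_\alpha$, $\alpha\in\A$, gives the estimates
$\hat\beta_\alpha=\sum_kh_\alpha(k)\ip{\hat\beta_0}{\psi_k}\psi_k$ with the
risks $B_\alpha(\beta)+\sigma^2V_\alpha$, where
\[
B_\alpha(\beta)=\sum_{k=1}^p[1-h_\alpha(k)]^2\beta^2(k),\qquad
V_\alpha=\sum_{k=1}^p\frac{h_\alpha^2(k)}{\lambda(k)} .
\]
The spectral cut-off $h_m(k)=\mathbf 1\{k\le m\}$, the Tikhonov--Phillips method
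and Landweber's iterations are \emph{ordered smoothers} in the sense of Kneip
\cite{K}: any two filters of the family are comparable coordinatewise. The
problem is to choose $\alpha$ from the data.

For known $\sigma$, penalized empirical risk minimization was analyzed for the
cut-off in \cite{G0,CG} and for general ordered smoothers in \cite{G1}. Golubev
\cite{G2} extended the last result to unknown $\sigma$. He minimizes
$\|\hat\beta_0-\hat\beta_\alpha\|^2+\hat\sigma^2_\alpha\Pen^+(\alpha)$ over
$\alpha\in[\alpha_\circ,\alpha^\circ]$, where $\hat\sigma_\alpha^2$ is the
residual variance estimate and
\[
\Pen^+(\alpha)=\Pen_u(\alpha)+(1+\gamma)Q^+(\alpha),\qquad
\Pen_u(\alpha)=2\sum_{k=1}^p\frac{h_\alpha(k)}{\lambda(k)} .
\]
Here $Q^+(\alpha)$ is a Chernoff bound for the quadratic part of the empirical
risk at the probability level $D(\alpha^\circ)/D(\alpha)$, and $D(\alpha)$ is
the standard deviation of this part for $\sigma=1$. Theorem~1 of \cite{G2}
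compares the risk of this method with
\begin{equation}\label{old}
r^+=\inf_{\alpha_\circ\le\alpha\le\alpha^\circ}\bigl\{B_\alpha(\beta)
+\sigma^2[V_\alpha+(1+\gamma)Q^+(\alpha)]
+\tau_\alpha^2(\beta)\Pen^+(\alpha)\bigr\},
\end{equation}
where $\tau^2_\alpha(\beta)$ is the bias of $\hat\sigma^2_\alpha$. The relative
remainder is of order $\Psi+\log^{-1/2}[r^+/(\sigma^2D(\alpha^\circ))]$. The
quantity $\Psi$ must be small, and it contains the term
$\log[1+\Pen^+(\alpha_\circ)/\Pen^+(\alpha^\circ)]/\|1-h_{\alpha_\circ}\|$. For
an exponentially decreasing spectrum this excludes all cut-offs with
$m\gg\sqrt n$. The theorem also needs two conditions linking the filters with
the spectrum, (1.16) and (1.17) in \cite{G2}.

Later work on the risk $\E\|\hat\beta-\beta\|^2$ includes bounds of the optimal
order for rules based on the prediction error \cite{ChG,LW} and error bounds for
generalized cross-validation \cite{JK}. To our knowledge, \cite{G2} remains the
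best inequality with leading constant one for unknown $\sigma$ and a general
spectrum. In this paper we remove its restrictions and find the smallest
quantity that can replace $V_\alpha+(1+\gamma)Q^+(\alpha)$ in (\ref{old}).

We use a slightly more flexible empirical risk. Attach to each $h_\alpha$ a
filter $g_\alpha$ with
\[
h_\alpha^2(k)\le g_\alpha(k)\le 2h_\alpha(k)-h_\alpha^2(k).
\]
We call $g_\alpha=2h_\alpha-h_\alpha^2$ the \emph{standard} weights. Other
weights are useful only for slowly decreasing filters. Put
\begin{gather*}
b_\alpha(k)=\frac{g_\alpha(k)}{\lambda(k)},\qquad
G_\alpha=\sum_{k=1}^pb_\alpha(k),\qquad M_\alpha=\max_kb_\alpha(k),\\
\nu_\alpha=\sum_{k=1}^n[1-g_\alpha(k)],\qquad
\hat\sigma^2_\alpha=\frac1{\nu_\alpha}\sum_{k=1}^n[1-g_\alpha(k)]z^2(k),
\end{gather*}
and let $\ha$ be a measurable minimizer
\begin{equation}\label{rule}
\ha=\argmin_{\alpha\in\A}\Bigl\{\sum_{k=1}^p[1-g_\alpha(k)]
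\frac{z^2(k)}{\lambda(k)}+\hat\sigma_\alpha^2\Pen(\alpha)\Bigr\}.
\end{equation}
For the standard weights the sum in (\ref{rule}) equals
$\|\hat\beta_0-\hat\beta_\alpha\|^2$ and
$\hat\sigma^2_\alpha=\|Y-X\hat\beta_\alpha\|^2/\nu_\alpha$. This is the
criterion of \cite{G2}, with the $n-p$ pure noise coordinates counted among the
residual degrees of freedom $\nu_\alpha$.

The penalty is motivated by two requirements. First, it should be at least
$G_\alpha+V_\alpha$, which for the standard weights is the unbiased risk penalty
$\Pen_u(\alpha)$. Second, the risk at $\beta=0$ should be of a prescribed order
$\sigma^2\Delta$, for instance with $\Delta=1/\lambda(1)$ or
$\Delta=D(\alpha^\circ)$. At $\beta=0$ the filter $h_\alpha$ is preferred to the
zero filter when the Fisher-type ratio
$\sum_kb_\alpha(k)z^2(k)/\hat\sigma_\alpha^2$ exceeds $\Pen(\alpha)$. This
should happen with probability at most about $e^{-\ell_\alpha}$, where
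\[
\ell_\alpha=\log(e+G_\alpha/\Delta).
\]
The Chernoff bound for such a quantile is explicit. For a vector $b\ge0$ let
$\Lambda(t)=-\sum_k\log[1-tb(k)]$ and
\begin{equation}\label{T}
T(b,\nu,x)=\inf_{0<t<1/\max b}\ \frac{\nu}{t}
\Bigl[\exp\Bigl(\frac{2x+\Lambda(t)}{\nu}\Bigr)-1\Bigr].
\end{equation}
For $\nu=\infty$ the function under the infimum is $[2x+\Lambda(t)]/t$. We write
$Q(b,\nu,x)=T(b,\nu,x)-\sum_kb(k)$. The two requirements do not have to be
added. We fix $\gamma\in(0,1)$ and $\Delta>0$ and take
\begin{equation}\label{pen}
\Pen(\alpha)=\max\bigl\{G_\alpha+V_\alpha,\
(1+\gamma)T(b_\alpha,\nu_\alpha,\ell_\alpha+\log^2\ell_\alpha)\bigr\}.
\end{equation}
Penalties built from Fisher-type tails were introduced by Baraud, Giraud and
Huet \cite{BGH} for projection estimates in the direct model. Their risk bound
has a leading constant greater than one.

The penalized oracle risk is now
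$r(\beta)=\inf_{\alpha\in\A}\bar R_\alpha(\beta)$, where
\begin{gather*}
\bar R_\alpha(\beta)=\bar B_\alpha(\beta)+\sigma^2\Phi_\alpha
+\tau^2_\alpha(\beta)\Pen(\alpha),\qquad \Phi_\alpha=\Pen(\alpha)-G_\alpha,\\
\bar B_\alpha(\beta)=\sum_{k=1}^p[1-g_\alpha(k)]\beta^2(k),\qquad
\tau^2_\alpha(\beta)=\frac1{\nu_\alpha}\sum_{k=1}^p[1-g_\alpha(k)]\theta^2(k).
\end{gather*}
For the standard weights $\bar B_\alpha=B_\alpha$.

\begin{definition}
The family is \emph{ordered} if for any $\alpha,\alpha'\in\A$ either
$h_\alpha\le h_{\alpha'}$ and $g_\alpha\le g_{\alpha'}$, or both reverse
inequalities hold. It is \emph{$\eta$-rounded}, $0<\eta\le1/2$, if the weights
are standard and all $h_\alpha(k)$ belong to $\{0\}\cup[\eta,1-\eta]\cup\{1\}$.
\end{definition}

Denote for brevity (with $\sup\emptyset=0$)
\[
U=\frac{r(\beta)}{\sigma^2}+e\Delta,\quad L=\log\frac U\Delta,\quad
\omega^2=\frac\Delta U+\sup_{\alpha:\,G_\alpha\le UL^2}
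\Bigl[\frac{M_\alpha}{U+G_\alpha}+\frac1{\nu_\alpha}\Bigr].
\]

\begin{theorem}\label{t1}
Let the family be ordered or $\eta$-rounded, and let $\nu_\alpha\ge1$ for all
$\alpha\in\A$. Define $\ha$ by (\ref{rule}) and (\ref{pen}). Then for all
$\beta\in\mathbb R^p$ and $\sigma>0$,
\[
\E\|\hat\beta_\ha-\beta\|^2\le r(\beta)
+C\bigl[r(\beta)+\sigma^2\Delta\bigr]\min\bigl\{L^{-1/2},\omega\bigr\}.
\]
The constant $C$ depends only on $\gamma$ in the ordered case, and only on
$\gamma$ and $\eta$ in the rounded case.
\end{theorem}

The term $\Psi$ and Conditions (1.16)--(1.17) of \cite{G2} have disappeared. The
lower limit $\alpha_\circ$ is replaced by $\nu_\alpha\ge1$, which is automatic
for $n>p$. The next proposition shows that, in the setting of \cite{G2}, this is
not paid for by a larger oracle risk. In our notation
$D(\alpha)=\sqrt2\|b_\alpha\|$, and we use only the inequality\footnote{The
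right-hand side of (\ref{Qplus}) is the Chernoff quantile. Formulas
(1.13)--(1.15) of \cite{G2}, as printed, give $\sqrt2$ times this quantity.}
\begin{equation}\label{Qplus}
Q^+(\alpha)\ge Q\bigl(b_\alpha,\infty,\log[D(\alpha)/D(\alpha^\circ)]\bigr).
\end{equation}

\begin{proposition}\label{p1}
Let the weights be standard, $\Delta=D(\alpha^\circ)\le D(\alpha)$,
$\gamma G_\alpha\le V_\alpha$ and $\ell_\alpha\le\nu_\alpha/32$. Then, with $C$
depending only on $\gamma$,
\[
\Pen(\alpha)\le\Bigl[1+C\sqrt{\ell_\alpha/\nu_\alpha}+C/\ell_\alpha\Bigr]
\bigl[\Pen_u(\alpha)+(1+\gamma)^2Q^+(\alpha)\bigr].
\]
\end{proposition}

For small $\gamma$ the inequality $\gamma G_\alpha\le V_\alpha$ follows from
(1.16) in \cite{G2}.

We now turn to optimality. Let
\[
\Phi^*_\alpha=\max\{V_\alpha,\ Q(b_\alpha,\nu_\alpha,\ell_\alpha)\}.
\]
By Lemma \ref{l1}(c) below, uniformly over spectra and filters,
\begin{equation}\label{match}
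\Phi_\alpha\le(1+o(1))\Bigl(1+\gamma+\gamma\frac{G_\alpha}{V_\alpha}\Bigr)
\Phi^*_\alpha\qquad\text{as }\ell_\alpha\to\infty,\quad
\frac{\nu_\alpha}{\log^2\ell_\alpha}\to\infty .
\end{equation}
Every estimator with a small risk at $\beta=0$ has to pay $\Phi_\alpha^*$.

\begin{theorem}\label{t2}
Let $h_\alpha$ be a filter whose nonzero values are at least $\eta>0$, with the
standard weights and $\nu_\alpha\ge1$. Let $\mathcal S_\alpha$ be the span of
$\{\psi_k:h_\alpha(k)>0\}$. Suppose an estimator $\tilde\beta(Y)$ satisfies
$\E\|\tilde\beta\|^2\le K\Delta$ for $\beta=0$, $\sigma=1$. Then for any
$\delta\ge0$,
\[
\sup_{\beta\in\mathcal S_\alpha,\,\sigma>0}
\frac{\E\|\tilde\beta-\beta\|^2-(1+\delta)B_\alpha(\beta)}{\sigma^2}\ge
\Bigl[1-\frac\delta\eta-\frac{C}{\min\{\ell_\alpha,\nu_\alpha\}^{1/8}}\Bigr]
\Phi^*_\alpha,
\]
where $C$ depends only on $K$ and $\eta$.
\end{theorem}

The meaning of the two theorems is clearest for the family of all cut-offs
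$0\le m\le\min\{p,n-1\}$. Here $G_m=V_m$, and $B_m$ and $\tau_m$ vanish on
$\mathcal S_m$. The risk of $\hat\beta_\ha$ is at most $C\sigma^2\Delta$ at
zero. In the regime (\ref{match}) it is at most
$(1+2\gamma+o(1))\sigma^2\Phi_m^*$ on all $\mathcal S_m$ simultaneously. No
estimator with the first property can replace $1+2\gamma$ by a constant less
than one, for any spectrum and even for a single $m$.

Let us consider some examples. The asymptotics of $T$ used in them follow from
(\ref{T}) and Lemma \ref{l1}.
\begin{itemize}
\item \emph{Severely ill-posed problems.} Let $\lambda(k)=e^{-\kappa k}$ and
$\Delta=1$. Then, as $m\to\infty$ and $n-m\to\infty$,
\[
\Phi_m^*\sim e^{\kappa m}(n-m)
\Bigl[\exp\Bigl(\frac{2\kappa m}{n-m}\Bigr)-1\Bigr].
\]
This price is exact when $n-m\gg\log^2m$. It is equivalent to
$2\kappa me^{\kappa m}$, the logarithmic penalty for known $\sigma$ (cf.\
\cite{G0}), if and only if $m=o(n)$.

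\item \emph{The intermediate regime.} The sum $V_\alpha+Q^+(\alpha)$ in
(\ref{old}) is not optimal. Let $\lambda(1)=1$, $\lambda(k)=(2/e)^{m/2}$ for
$2\le k\le m$, and let $\alpha^\circ$ be the cut-off at $1$. As $m\to\infty$ and
$n/m\to\infty$, we have $\Phi^*_m\sim V_m$, whereas
$V_m+Q^+(m)\ge(2+o(1))V_m$.

\item \emph{Mildly ill-posed problems.} Let $\lambda(k)\asymp k^{-a}$, $a\ge0$,
and $\Delta=1$. Then $\Phi_m=V_m$ for all large $m$ with $n-m\ge C\log m$. Put
$m_*=U^{1/(a+1)}$. If $n\ge Cm_*L^2$, then $\omega\le Cm_*^{-1/2}$. So the
relative remainder is polynomially small, while in \cite{G2} it is logarithmic.
For $a=0$ the remainder is $C(\sigma\sqrt{r(\beta)}+\sigma^2)$, as in Kneip's
inequality \cite{K} for known $\sigma$.

\item \emph{Slowly decreasing filters.} For the Tikhonov--Phillips filter
$h_\alpha=\lambda/(\lambda+\alpha)$, the quantity $Q^+(\alpha)$ can be of order
$\sqrt p$, and it is noted in \cite{G1} that the data-driven choice may fail.
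Take $g_\alpha=\min\{2h_\alpha-h_\alpha^2,Ah_\alpha^2\}$ with $1<A<1/\gamma$.
For any ordered smoother this gives an ordered family with
$G_\alpha\le AV_\alpha$ and $\bar B_\alpha\le[(A+1)/(A-1)]^2B_\alpha$. Moreover,
$\Phi_\alpha=V_\alpha$ as soon as $\ell_\alpha M_\alpha/V_\alpha$ and
$\ell_\alpha/\nu_\alpha$ are small. For the Tikhonov--Phillips method
$M_\alpha\le2/\alpha$, whatever $p$ is.

\item \emph{All filters at once.} Rounding the values of a filter below $\eta$
to $0$, and those above $1-\eta$ to $1$, multiplies its risk by at most
$(1-\eta)^{-2}$. Thus Theorem \ref{t1} for the family of all $\eta$-rounded
filters with $\nu_\alpha\ge1$ also covers the choice of the regularization
method. For known $\sigma$ and polynomial spectra, adaptation to all monotone
filters was obtained in \cite{CT}.
\end{itemize}

The two remaining terms in Theorem \ref{t1} are needed already in the direct
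model.

\begin{proposition}\label{p2}
Let $X$ be the $n\times n$ identity matrix and $m<n$.

{\rm(i)} Suppose $\E\|\tilde\beta\|^2\le K$ for $\beta=0$, $\sigma=1$, and
$\E\|\tilde\beta-\beta\|^2\le B_m(\beta)+\Phi\sigma^2+P\tau_m^2(\beta)$ for all
$\beta,\sigma$ and some numbers $\Phi,P$. Then $P\ge m-2\sqrt{Kn}$.

{\rm(ii)} Let $\sigma=1$ and let $m$ be large. For any rule selecting between
the cut-offs $0$ and $m$ there is $\beta\in\mathcal S_m$ at which its risk is at
least $\min\{\|\beta\|^2,m\}+\sqrt m/C$.
\end{proposition}

In (i) our coefficient is $\Pen(m)=2m$, unless $m$ is small or close to $n$.
Part (ii) concerns selection rules only: for known $\sigma$, convex aggregation
attains a remainder of order $\sigma^2$ in the direct model \cite{BY}. We do not
claim that the remainder in Theorem \ref{t1} is optimal for every spectrum.

\section{Proofs}

Operations on vectors are coordinatewise, $s(k)=1/\lambda(k)$, and vectors in
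$\mathbb R^p$ are padded with zeros. For a random variable, $\|\cdot\|_q$ is the
$L^q$-norm, $q\ge2$. The letter $C$ denotes constants depending only on the
parameters named in the statement being proved. In Sections 2.2--2.4 we work
under the assumptions of Theorem \ref{t1} and, by scaling, take $\sigma=1$.

All suprema over subsets of $\A$ involve continuous functions of
$(h_\alpha,g_\alpha)\in\mathbb R^{2p}$, so they can be taken over countable
sets. By monotone convergence, it suffices to prove Lemmas \ref{l3} and \ref{l6}
for finite families.

\subsection{The quantile $T$ and its basic properties}

Let $\varphi(v)=(v-1-\log v)/2$. Integrating $\varphi'$ gives
\begin{equation}\label{phi}
\varphi(v)\ge\frac{(v-1)^2}{4\max\{v,1\}} .
\end{equation}

\begin{lemma}\label{l1}
Let $b\ge0$, $G=\sum_kb(k)$, $M=\max_kb(k)$ and $x>0$.
\begin{enumerate}
\item[\rm(a)] $T$ is nondecreasing in $b$ and $x$ and nonincreasing in $\nu$.
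For $0<\kappa\le1$ we have $T(b,\kappa\nu,\kappa x)\le T(b,\nu,x)$.
\item[\rm(b)] $T(b,\nu,x)\ge Ge^{2x/\nu}+M\nu(e^{2x/\nu}-1)\ge G+2Mx$.
\item[\rm(c)] $Q(b,\nu,x')\le(x'/x)^2e^{2(x'-x)/\nu}Q(b,\nu,x)$ for $x'\ge x$.
\item[\rm(d)] If $b\ne0$ and $\nu<\infty$, there are $\rho\in(0,1)$ and
$v(k)\ge1$, with $v(k)=1$ when $b(k)=0$, such that $T(b,\nu,x)=\ip bv/\rho$ and
\[
\sum_k\varphi[v(k)]+\nu\varphi(\rho)=x,\qquad \sum_k[v(k)-1]=\nu(1-\rho).
\]
\item[\rm(e)] $2\|b\|\sqrt x\le Q(b,\infty,x)\le2\|b\|\sqrt x+2Mx$. If
$x<\nu/4$, then $T(b,\nu,x)\le T(b,\infty,x)/(1-2\sqrt{x/\nu})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $y=y(t)=[2x+\Lambda(t)]/\nu$.

(a) The monotonicity is clear from (\ref{T}). For the last claim replace $t$ by
$\kappa t$ and use $\Lambda(\kappa t)\le\kappa\Lambda(t)$.

(b) Use $e^{\Lambda(t)/\nu}\ge1+tG/\nu$ and $1/t\ge M$.

(c) $Q$ is the infimum over $t$ of
\[
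\frac1t\Bigl\{2x+[\Lambda(t)-tG]+\nu y^2\int_0^1(1-w)e^{wy}\,dw\Bigr\},
\]
where all three summands are nonnegative. Replacing $x$ by $x'$ multiplies $y$
by at most $x'/x$ and increases it by $2(x'-x)/\nu$.

(d) The function in (\ref{T}) tends to infinity at both ends of $(0,1/M)$. At
its minimum point $t$ put $v=1/(1-tb)$ and $\rho=e^{-y}$. The stationarity
condition is $t\Lambda'(t)=\nu(1-\rho)$. Since $\Lambda'(t)=\ip bv$ and
$t\Lambda'(t)=\sum_k[v(k)-1]$, we get the first and the last identities. Also
\[
2\sum_k\varphi[v(k)]+2\nu\varphi(\rho)
=[t\Lambda'(t)-\Lambda(t)]+[\nu y-\nu(1-\rho)]=2x .
\]

(e) The first claim is standard, see \cite{LM}. It follows by minimizing in $t$
from
$t^2\|b\|^2/2\le\Lambda(t)-tG\le t^2\|b\|^2/[2(1-tM)]$.
Next take $v,\rho$ from (d). The inequality $\log w\le w-1$ with
$w=v(k)[1-tb(k)]$ gives $t\ip bv\le2x+\Lambda(t)$ for all $t\in(0,1/M)$. Hence
$\ip bv\le T(b,\infty,x)$. Finally, $1-\rho\le2\sqrt{x/\nu}$ by (\ref{phi}).
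\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
We omit the index $\alpha$. Let $x=\ell+\log^2\ell\le\nu/16$. By Lemma
\ref{l1}(e) and $\gamma G\le V$,
\[
\Pen\le\bigl(1+C\sqrt{\ell/\nu}\bigr)
\bigl[G+V+(1+\gamma)Q(b,\infty,x)\bigr].
\]
Put $x_1=\log(D/\Delta)$ and $d=\log(e+G/D)$, so that $1\le d\le\ell\le x_1+d$.
The function $Q(b,\infty,\cdot)$ is nonnegative and concave, hence subadditive.
By (\ref{Qplus}) and Lemma \ref{l1}(e),
\[
Q(b,\infty,x)\le Q^++CD(d+\log^2\ell).
\]
If $G\ge D\ell^2$, the last term is at most $CG/\ell$. The same holds if $\ell$
is bounded, because $D\le\sqrt2G$. Otherwise $d\le\log(e+\ell^2)$ and
$x_1\ge\ell/2$, so for large $\ell$ this term is at most
$\gamma D\sqrt{x_1}\le\gamma Q^+$.
\end{proof}

\subsection{Ordered and rounded processes}

The following lemma is a form of Kneip's observation \cite{K} that ordered
smoothers behave like the cut-off. It takes the place of chaining.

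\begin{lemma}\label{l2}
Let $\chi$ be a vector of independent centered random variables, and let
$f_1\le\dots\le f_N$ be nonrandom vectors. Then
\[
\Bigl\|\max_i|\ip{f_i-f_1}{\chi}|\Bigr\|_q\le2\|\ip{f_N-f_1}{\chi}\|_q .
\]
\end{lemma}

\begin{proof}
Let $d=f_N-f_1$. Take random indices $I_k$, independent of $\chi$, such that
$d(k)\P\{I_k\le i\}=f_i(k)-f_1(k)$. Then $\ip{f_i-f_1}{\chi}$ is the conditional
mean, given $\chi$, of $\sum_{k:I_k\le i}d(k)\chi(k)$. For fixed indices this
sum is a martingale in $i$. Apply the inequalities of Jensen and Doob.
\end{proof}

Fix $\delta\in(0,1]$ and define
\[
c_\alpha=s(g_\alpha+h_\alpha^2),\qquad
\zeta_\alpha=-2\ip{h_\alpha(1-h_\alpha)+(1+\delta)(1-g_\alpha)}{s\theta\xi}.
\]

\begin{lemma}\label{l3}
For $a,y>0$,
\begin{gather}
\Bigl\|\sup_{G_\alpha\le y}\ip{c_\alpha}{\xi^2}\Bigr\|_q\le Cqy,\qquad
\Bigl\|\sup_{G_\alpha\le y,\,M_\alpha\le a}|\ip{c_\alpha}{\xi^2-1}|\Bigr\|_2
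\le C\sqrt{ay},\label{max1}\\
\bigl\|\sup|\zeta_\alpha-\zeta_{\alpha'}|\bigr\|_q\le C\sqrt{qay},\label{max2}
\end{gather}
where the last supremum is over $\alpha,\alpha'$ in the set
$\{M_\alpha\le a,\ \bar B_\alpha\le y\}$.
\end{lemma}

\begin{proof}
The process $\zeta_\alpha$ is a linear combination, with bounded coefficients,
of the processes $\ip{f_\alpha}{s\theta\xi}$, where $f_\alpha$ is $1-h_\alpha$,
$(1-h_\alpha)^2$ or $1-g_\alpha$. In each case
\begin{equation}\label{f}
f_\alpha^2\le1-g_\alpha,\qquad (1-f_\alpha)^2\le4g_\alpha .
\end{equation}

Let the family be ordered. The largest $c_\alpha$ in each supremum in
(\ref{max1}) has sum at most $2y$, and in the second one its squared norm is at
most $4ay$. So (\ref{max1}) follows from $\|\xi^2(k)\|_q\le Cq$ and Lemma
\ref{l2} with $f_1=0$. Let $f^-\le f^+$ be the extreme vectors $f_\alpha$ in
(\ref{max2}). As in \cite{G1}, we use $f^+-f^-\le(1-f^-)f^+$. Together with
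(\ref{f}) this gives $\|(f^+-f^-)s\theta\|^2\le4ay$, and Lemma \ref{l2} yields
(\ref{max2}).

Let the family be $\eta$-rounded, and let $\{1,\dots,N\}$ be the largest support
of the filters in the supremum. Then $G_\alpha\le y$ implies
$\sum_{k\le N}s(k)\le y/\eta$, and $M_\alpha\le a$ implies $s(k)\le a/\eta$ for
$k\le N$. We have $c_\alpha=2sh_\alpha$, and $h_\alpha$ is a convex combination
of the indicators $\mathbf 1\{k\le l\}$, $0\le l\le N$. Hence (\ref{max1})
follows from Doob's inequality.

In (\ref{max2}) the coordinates $k>N$ cancel. Let $N'$ be the least number of
ones in a filter under the supremum. On $\{1,\dots,N\}$ each $f_\alpha$ is a
convex combination of the indicators $\mathbf 1\{l<k\le N\}$, $N'\le l\le N$.
Since $\sum_{N'<k\le N}s^2(k)\theta^2(k)\le ay/\eta^3$, Doob's inequality
applies again.
\end{proof}

\begin{lemma}\label{l4}
Let $\ba\in\A$ satisfy $\bar B_\ba\le2U$, and let $a>0$, $a\ge M_\ba$. Then
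\[
\Xi(a)\stackrel{\rm def}{=}\sup_{M_\alpha\le a}
\bigl[\zeta_\alpha-\zeta_\ba-\delta\bar B_\alpha-\delta U\bigr]_+
\quad\text{satisfies}\quad\|\Xi(a)\|_q\le\frac{Cqa}{\delta}.
\]
\end{lemma}

\begin{proof}
Let $y_i=2^iU$, $i\ge1$, and let $S_i$ be the supremum in (\ref{max2}) with
$y=y_i$. For every $\alpha$ there is $i$ with
$\bar B_\alpha\le y_i\le2(\bar B_\alpha+U)$. Hence
\[
\Xi(a)\le\sum_i[S_i-\delta y_i/2]_+
\le\sum_i\min\bigl\{S_i,\ 4S_i^3/(\delta y_i)^2\bigr\}.
\]
By (\ref{max2}) with the exponents $q$ and $3q$, the norm of the $i$th term is
at most $C(qa/\delta)\min\{w_i^{1/2},w_i^{-1/2}\}$, where
$w_i=\delta^2y_i/(qa)$. Since $w_{i+1}=2w_i$, the sum of these minima is
bounded.
\end{proof}

\subsection{Controlling the variance estimate}

Both lemmas in this section hold uniformly in $\beta$. They rest on the
following bound for $0\le t<1$ and $w\ge0$, obtained by computing the Gaussian
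integral:
\begin{equation}\label{mgf}
\E\exp\Bigl\{\frac{t\xi^2(k)-wz^2(k)}2\Bigr\}\le\frac1{\sqrt{1-t+w}}
\le\frac1{\sqrt{(1-t)(1+w)}} .
\end{equation}

\begin{lemma}\label{l5}
For $\epsilon>0$ there is a random variable $\Gamma_\epsilon\ge0$ with
$\P\{\Gamma_\epsilon>y\}\le e^{-\epsilon y}$ such that
$1-\hat\sigma_\alpha^2\le\epsilon+\Gamma_\epsilon/\nu_\alpha$ for all $\alpha$.
\end{lemma}

\begin{proof}
Let $\Gamma_\epsilon=\max_{0\le l\le n}\sum_{k>l}[1-\epsilon-z^2(k)]$. By
(\ref{mgf}), $\E\exp\{\epsilon[1-\epsilon-z^2(k)]\}\le1$, so the tail bound is
the maximal inequality for nonnegative supermartingales. The second claim holds
because $1-g_\alpha$ is a convex combination of the indicators
$\mathbf 1\{k>l\}$.
\end{proof}

Let $\A_j=\{\alpha:j\le\ell_\alpha<j+1\}$, $j\ge1$. The next lemma is the key
step. It makes the Chernoff bound uniform over $\A_j$ without changing the
exponent.

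\begin{lemma}\label{l6}
For $0<x\le2j$ there is an event $\Omega_j(x)$ of probability at least
$1-Cj^Ce^{-x}$ on which, for all $\alpha\in\A_j$,
\[
\ip{b_\alpha}{\xi^2}\le\Bigl(1+\frac\gamma4\Bigr)\hat\sigma^2_\alpha
T(b_\alpha,\nu_\alpha,x),\qquad
\hat\sigma_\alpha^2\ge\frac13e^{-2x/\nu_\alpha}.
\]
\end{lemma}

\begin{proof}
We may assume $j\ge2$, so that $\Delta e^j/2\le G_\alpha\le\Delta e^{j+1}$ on
$\A_j$. Put $\epsilon=\gamma/400$ and $\kappa=1-\epsilon/j$.

\emph{Fixed vectors.} Let $b\ge0$, $u\in[0,1]^n$, $\nu=\sum_ku(k)>0$ and
$S^2=\ip u{z^2}/\nu$. By (\ref{mgf}) and $1+wu(k)\ge(1+w)^{u(k)}$,
\[
\E\exp\{(t\ip b{\xi^2}-w\nu S^2)/2\}\le e^{\Lambda(t)/2}(1+w)^{-\nu/2}.
\]
Apply Markov's inequality, first with $1+w=\exp\{[2x+\Lambda(t)]/\nu\}$ and then
with $t=0$, $1+w=e^{1+2x/\nu}$. This gives
\begin{equation}\label{fixed}
\P\{\ip b{\xi^2}>S^2T(b,\nu,x)\}\le e^{-x},\qquad
\P\{S^2<e^{-1-2x/\nu}\}\le e^{-x}.
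\end{equation}
Both bounds also hold for $\nu=\infty$, $S^2=1$. For a vector $d\ge0$, Jensen's
inequality and $\E e^{\xi^2(k)/4}=\sqrt2$ give
\begin{equation}\label{crude}
\P\Bigl\{\ip d{\xi^2}>4x\sum_kd(k)\Bigr\}\le\sqrt2e^{-x}.
\end{equation}

\emph{A partition.} We split $\A_j$ into at most $Cj^C$ cells with the following
two properties.
\begin{enumerate}
\item There are vectors $b,d\ge0$ such that
$b\le b_\alpha\le(1+\epsilon)b+d$ on the cell and
$\sum_kd(k)\le\epsilon\Delta e^j/j$.
\item Either $\nu_\alpha>2j/\epsilon^2$ on the cell, or there is $u\in[0,1]^n$
such that $(1-\epsilon)u\le1-g_\alpha$ and
$\nu=\sum_ku(k)\ge\kappa\nu_\alpha$ on the cell.
\end{enumerate}

For an ordered family, divide the range of $G_\alpha$ into intervals of length
$\epsilon\Delta e^j/j$. Divide the range $[1,2j/\epsilon^2]$ of $\nu_\alpha$ by
a geometric grid with ratio $1/\kappa$. In each cell take for $b$ and $b+d$ the
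smallest and the largest $b_\alpha$, and for $u$ the smallest $1-g_\alpha$.

For a rounded family, consider the levels $a_i=\eta(1+\epsilon)^i\le1$, $i\ge0$,
and put $a_{-1}=0$. There are at most $C$ levels. Let
$l_i(\alpha)=\#\{k:g_\alpha(k)\ge a_i\}$. Each of the sums
$\sum_{k\le l_i(\alpha)}s(k)$ lies in $[0,\Delta e^{j+1}/\eta]$, and we classify
$\alpha$ by the intervals of length $\epsilon\Delta e^j/(2j)$ that contain these
sums. Let $l_i^-$ and $l_i^+$ be the extreme values of $l_i$ in a class, and
\[
g^\pm(k)=\sum_i(a_i-a_{i-1})\mathbf 1\{k\le l_i^\pm\}.
\]
Then $g^-\le g_\alpha\le(1+\epsilon)g^+$, and the first property holds with
$b=sg^-$ and $d=(1+\epsilon)s(g^+-g^-)$. If $\nu_\alpha\le2j/\epsilon^2$, let
$u$ be $1-g_\alpha$ with its nonzero entries rounded up to powers of
$1-\epsilon$. These entries are at least $\eta^2$. Hence $u$ is a monotone
sequence with at most $Cj$ nonzero entries taken from a fixed set of $C$ values.
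There are at most $Cj^C$ such sequences, and we refine the classes according to
$u$.

\emph{The bound on a cell.} If the cell has a vector $u$, put $x'=\kappa x$.
Otherwise put $\nu=\infty$, $S^2=1$, $x'=x$. In both cases $x'\ge x-2\epsilon$
and, by Lemma \ref{l1}(a),
\[
T(b,\nu,x')\le T(b_\alpha,\nu_\alpha,x),\qquad x'/\nu\le x/\nu_\alpha .
\]
Moreover, $\hat\sigma^2_\alpha\ge(1-2\epsilon)S^2$ on the cell. In the first
case this follows from the second property. In the second case it holds on the
event $\{\Gamma_\epsilon\le2j/\epsilon\}$, whose probability is at least
$1-e^{-x}$.

Let $\Theta=S^2T(b,\nu,x')$. The first property gives
$\sum_kb(k)\ge\Delta e^j/4$. By (\ref{fixed}), (\ref{crude}) and Lemma
\ref{l1}(b), outside an event of probability $Ce^{-x}$,
\begin{gather*}
S^2\ge e^{-1-2x'/\nu},\qquad \Theta\ge\Delta e^{j-1}/4,\\
\ip b{\xi^2}\le\Theta,\qquad
\ip d{\xi^2}\le8\epsilon\Delta e^j\le32e\,\epsilon\Theta .
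\end{gather*}
Then $\hat\sigma_\alpha^2\ge e^{-2x/\nu_\alpha}/3$ on the cell, and
\[
\ip{b_\alpha}{\xi^2}\le(1+90\epsilon)\Theta
\le\frac{1+90\epsilon}{1-2\epsilon}\,\hat\sigma^2_\alpha
T(b_\alpha,\nu_\alpha,x).
\]
The fraction is at most $1+\gamma/4$. A union bound over the cells completes the
proof.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Let $\delta=\min\{L^{-1/2},\omega\}$. Then $\delta\le1$ and
$\delta^2U\ge\Delta$. We speak of Case I if $\delta=\omega$ and of Case II
otherwise. Since $L-\log L\ge L/2$,
\begin{equation}\label{ell}
G_\alpha>U/L\quad\text{implies}\quad\ell_\alpha\ge L/2 .
\end{equation}

Choose $\ba$ with $\bar R_\ba\le r(\beta)+\delta U\le2U$. By (\ref{pen}) and
Lemma \ref{l1}(b), $\gamma(G_\ba+2\ell_\ba M_\ba)\le\Phi_\ba\le2U$. It follows
that
\begin{equation}\label{M0}
M_\ba\le C\delta^2U .
\end{equation}
Indeed, in Case II we use (\ref{ell}) and $M_\ba\le G_\ba$. In Case I we use the
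definition of $\omega$ if $L^2\ge2/\gamma$, and $\delta^2\ge e^{-L}\ge1/C$
otherwise.

The random variable
\[
W=\bar B_\ba+\hat\sigma^2_\ba\Pen(\ba)
\]
has the mean $\bar R_\ba+G_\ba\le CU$. Since $\|z^2(k)\|_q\le Cq\,\E z^2(k)$, we
have $\|W\|_q\le CqU$. Therefore
\begin{equation}\label{W}
\P\{W>wU\}\le Ce^{-w/C},\qquad w>0.
\end{equation}

\emph{Step 1: the skewed excess risk.} This step follows \cite{G2}. Up to a term
independent of $\alpha$, the criterion in (\ref{rule}) equals
\[
R_\alpha=\bar B_\alpha+2\ip{1-g_\alpha}{s\theta\xi}-\ip{b_\alpha}{\xi^2}
+\hat\sigma^2_\alpha\Pen(\alpha),
\]
and $\E R_\alpha=\bar R_\alpha$. On the other hand,
\[
\|\hat\beta_\alpha-\beta\|^2=B_\alpha-2\ip{h_\alpha(1-h_\alpha)}{s\theta\xi}
+\ip{sh_\alpha^2}{\xi^2}.
\]
Let $Z_\alpha=\ip{c_\alpha}{\xi^2}-\hat\sigma_\alpha^2\Pen(\alpha)$. As
$B_\alpha\le\bar B_\alpha$, we get
\[
\|\hat\beta_\alpha-\beta\|^2-(1+\delta)R_\alpha
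\le\zeta_\alpha-\delta\bar B_\alpha+(1+\delta)Z_\alpha .
\]
Since $R_\ha\le R_\ba$ and $\E\zeta_\ba=0$, this yields
\begin{gather*}
\E\|\hat\beta_\ha-\beta\|^2\le r(\beta)+4\delta U+\E F,\\
F=[\zeta_\ha-\zeta_\ba-\delta\bar B_\ha-\delta U]_++2[Z_\ha]_+ .
\end{gather*}
It remains to show that $\E F\le C\delta U$.

\emph{Step 2: localization of $\ha$.} Write $\Omega_j=\Omega_j(j+\log^2j)$ and
$\Omega_j'=\Omega_j(j/2)$. Suppose that $\ha\in\A_j$ and $\Omega_j$ occurs. We
have $[b_\ha-b_\ba]_+\le\min\{b_\ha,s(1-g_\ba)\}$ and
$z^2\le(1+4/\gamma)\theta^2+(1+\gamma/4)\xi^2$. So, by (\ref{rule}) and Lemma
\ref{l6},
\begin{align*}
\hat\sigma^2_\ha\Pen(\ha)&\le\hat\sigma^2_\ba\Pen(\ba)+\ip{b_\ha-b_\ba}{z^2}\\
&\le\frac{5W}{\gamma}+\frac{(1+\gamma/4)^2}{1+\gamma}\,
\hat\sigma^2_\ha\Pen(\ha).
\end{align*}
The last fraction is at most $1-\gamma/5$. Using also the second bound of Lemma
\ref{l6} and Lemma \ref{l1}(b), we obtain
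\begin{equation}\label{loc}
G_\ha/3\le\hat\sigma^2_\ha\Pen(\ha)\le25\gamma^{-2}W .
\end{equation}
If $\Omega_j'$ occurs as well, then
$\hat\sigma_\ha^2\ge e^{-\ell_\ha/\nu_\ha}/3$, and Lemma \ref{l1}(b) gives
\begin{equation}\label{loc2}
3\hat\sigma^2_\ha\Pen(\ha)\ge G_\ha e^{\ell_\ha/\nu_\ha}+2\ell_\ha M_\ha .
\end{equation}

Let $\Omega$ be the event that $G_\ha\le UL^2$ and that, for the $j$ with
$\ha\in\A_j$, the event $\Omega_j$ occurs (Case I) or $\Omega_j\cap\Omega'_j$
occurs (Case II). We claim that on $\Omega$, with $y=C_0(U+W)$ and a large
constant $C_0$,
\begin{equation}\label{good}
G_\ha\le y,\quad M_\ha\le\delta^2y,\quad
G_\ha+V_\ha-\hat\sigma^2_\ha\Pen(\ha)\le8\delta y(1+\delta\Gamma_\delta).
\end{equation}
The first bound follows from (\ref{loc}). The third one follows from Lemma
\ref{l5} whenever $1/\nu_\ha\le4\delta^2$, because
$G_\ha+V_\ha\le\min\{\Pen(\ha),2y\}$. Thus in Case I the claim follows from the
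definition of $\omega$.

In Case II it is trivial if $G_\ha\le U/L=\delta^2U$. Otherwise
$\ell_\ha\ge L/2$ by (\ref{ell}), and (\ref{loc})--(\ref{loc2}) give the second
bound. If $\nu_\ha>\ell_\ha/2$, then $1/\nu_\ha\le4\delta^2$. If
$\nu_\ha\le\ell_\ha/2$, then (\ref{loc2}) gives
$\hat\sigma^2_\ha\Pen(\ha)\ge2G_\ha\ge G_\ha+V_\ha$. This proves (\ref{good}).

\emph{Step 3: the contribution of $\Omega$.} Let $I$ be the least $i\ge1$ with
$U+W\le2^iU$, and put $y_i=2^iC_0U$. By (\ref{W}), $\P\{I=i\}\le C16^{-i}$. By
(\ref{M0}) we may take $C_0$ so large that $\delta^2y_i\ge M_\ba$. The entries
of $c_\alpha$ sum to $G_\alpha+V_\alpha$. Hence, on $\Omega\cap\{I=i\}$,
\[
F\le\Xi(\delta^2y_i)
+2\sup_{G_\alpha\le y_i,\,M_\alpha\le\delta^2y_i}|\ip{c_\alpha}{\xi^2-1}|
+16\delta y_i(1+\delta\Gamma_\delta).
\]
By Lemmas \ref{l3}--\ref{l5}, the $L^2$-norm of the right-hand side is at most
$C\delta y_i$. The Cauchy--Schwarz inequality gives
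\[
\E F\mathbf 1_\Omega\le C\sum_{i\ge1}\delta y_i4^{-i}\le C\delta U .
\]

\emph{Step 4: the contribution of $\Omega^c$.} Let
$\pi_j=\P(\{\ha\in\A_j\}\cap\Omega^c)$. Suppose that $\ha\in\A_j$, $\Omega_j$
occurs and $G_\ha>UL^2$. Then $w=e^{j-L}\ge L^2/e$, and $W\ge wU/C$ by
(\ref{loc}). Since $j\le\sqrt{ew}+\log w$, (\ref{W}) bounds the probability of
this event by $Ce^{-2j}$. Therefore, by Lemma \ref{l6},
\[
\pi_j\le Cj^Ce^{-j-\log^2j}+\pi_j',
\]
where $\pi_j'=0$ in Case I and
$\pi_j'=Cj^Ce^{-j/2}\mathbf 1\{e^j\le2e^LL^2\}$ in Case II.

On $\{\ha\in\A_j\}$ we have
\[
F\le\Xi(M_\ba+\Delta e^{j+1})+2\sup_{\alpha\in\A_j}\ip{c_\alpha}{\xi^2}.
\]
By Lemmas \ref{l3} and \ref{l4}, the $L^{2j}$-norm of the right-hand side is at
most $Cj(M_\ba+\Delta e^j)/\delta$. Apply H\"older's inequality and
$\pi_j^{1-1/(2j)}\le e(\pi_j+e^{-2j})$. We obtain
\begin{align*}
\E F\mathbf 1_{\Omega^c}
&\le\frac C\delta\sum_{j\ge1}j(M_\ba+\Delta e^j)(\pi_j+e^{-2j})\\
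&\le\frac C\delta\bigl[M_\ba+\Delta
+\Delta L^Ce^{L/2}\,\mathbf 1\{\text{Case II}\}\bigr].
\end{align*}
The first two terms in the brackets are at most $C\delta^2U$. In Case II the
third one is at most $C\Delta e^L/L=C\delta^2U$. Thus $\E F\le C\delta U$, and
the theorem is proved. \qed

\subsection{Proofs of the lower bounds}

\begin{proof}[Proof of Theorem \ref{t2}]
We omit the index $\alpha$. Let $\{1,\dots,m\}$ be the support of $h$, and put
$\mu=\min\{\ell,\nu\}$. The supremum in the theorem is nonnegative, so we may
assume that $\mu$ is large. Let $x=\ell-\mu^{4/5}$ and $Q=Q(b,\nu,x)$. By Lemma
\ref{l1}(c), $\Phi^*\le(1+C\mu^{-1/5})\max\{V,Q\}$. It suffices to prove the
bound with $\max\{V,Q\}$ in place of $\Phi^*$. We average over priors with
independent coordinates $\theta(k)$, $k\le m$.

\emph{The bound by $V$.} Let $\sigma=1$, and let $\theta(k)$ be centered
Gaussian with variance $h(k)/[1-h(k)]$. Where $h(k)=1$, let the variance tend to
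infinity. The Bayes risk tends to $\ip sh$, while
$\E B(\beta)=\ip s{h(1-h)}\le V/\eta$. Hence the supremum is at least
$(1-\delta/\eta)V$.

\emph{The bound by $Q$ when $Q>V$.} The argument is a constrained risk
inequality in the spirit of Brown and Low \cite{BL}, with a prior built from
Lemma \ref{l1}(d). Take $v$ and $\rho$ from that lemma, let $\sigma^2=\rho$ and
$v_0=\mu^{1/3}$. For $k\le m$ let
\[
\theta(k)\sim
\begin{cases}
\mathcal N\bigl(0,\,v(k)-\rho\bigr),& v(k)\le v_0,\\
\mathcal N\bigl(\sqrt{v(k)-1},\,1-\rho\bigr),& v(k)>v_0 .
\end{cases}
\]
In both cases $\E\theta^2(k)=v(k)-\rho$. Put $\Pi=\E\|\beta\|^2$. Then
\begin{equation}\label{gain}
\Pi-\E B(\beta)=\ip b{v-\rho}=\sigma^2Q\ge\eta\Pi .
\end{equation}
Moreover, since $V\le G\le2V/\eta$ and $G\ge\Delta e^\ell/2$,
\begin{equation}\label{Pi}
\Pi\ge\rho Q=\frac{\ip bvQ}{G+Q}\ge\frac{GV}{G+V}
\ge\frac{\eta\Delta e^\ell}8 .
\end{equation}

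Let $\mathcal L$ be the log-likelihood ratio of the marginal law of $z$ with
respect to $\mathcal N(0,I_n)$, which is the law of $z$ for $\beta=0$,
$\sigma=1$. Under the marginal law, $\mathcal L$ is a sum of independent terms
with the following characteristics:
\[
\begin{array}{l|c|c|c}
&\text{law of }z(k)&\text{mean}&\text{variance}\\ \hline
k\le m,\ v\le v_0&\mathcal N(0,v)&\varphi(v)&(v-1)^2/2\\
k\le m,\ v>v_0&\mathcal N(\sqrt{v-1},1)&(v-1)/2&v-1\\
k>m&\mathcal N(0,\rho)&\varphi(\rho)&(1-\rho)^2/2
\end{array}
\]
By Lemma \ref{l1}(d) and (\ref{phi}),
\[
\sum_k\varphi[v(k)]\le\min\{x,\nu/2\}\le\mu,\qquad
\nu(1-\rho)^2\le\min\{4x,\nu\}\le4\mu .
\]
Also $n-m\le\nu$, and $(v-1)/2\le(1+Cv_0^{-1}\log v_0)\varphi(v)$ for $v>v_0$.
Using (\ref{phi}) once more, we get
\[
\E\mathcal L\le x+C\mu^{2/3}\log\mu,\qquad
\operatorname{Var}\mathcal L\le C\mu^{4/3}.
\]
By Chebyshev's inequality, the event $H=\{\mathcal L\le\ell-\mu^{4/5}/2\}$
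satisfies $\P(H^c)\le C\mu^{-4/15}$. A change of measure and (\ref{Pi}) give
\[
\E\|\tilde\beta\|^2\mathbf 1_H\le K\Delta e^{\ell-\mu^{4/5}/2}
\le C\Pi e^{-\mu^{4/5}/2}.
\]
The prior is Gaussian, so $\E\|\beta\|^4\le3\Pi^2$. By the Cauchy--Schwarz
inequality,
\[
\E\|\tilde\beta-\beta\|^2\ge\Pi-\Pi\sqrt{3\P(H^c)}
-2\bigl(\Pi\,\E\|\tilde\beta\|^2\mathbf 1_H\bigr)^{1/2}
\ge(1-C\mu^{-1/8})\Pi .
\]
Together with (\ref{gain}) this gives
\[
\E\|\tilde\beta-\beta\|^2-(1+\delta)\E B(\beta)
\ge\sigma^2Q\bigl(1-\delta/\eta-C\mu^{-1/8}\bigr).\qedhere
\]
\end{proof}

The prior mean of $\tau^2(\beta)/\sigma^2$ is at most $m/\nu$ for the first
prior and at most $2(1-\rho)/\rho$ for the second one, where
$1-\rho\le2\sqrt{\ell/\nu}$. So for $m+\ell=o(\nu)$ the lower bound remains
asymptotically valid when $\tau^2(\beta)\Pen(\alpha)$ is subtracted as well.

\begin{proof}[Proof of Proposition \ref{p2}]
(i) Let $\beta\sim\mathcal N(0,(1-\sigma^2)I_n)$. Then $Y$ is standard Gaussian,
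so $\E\|\tilde\beta-\beta\|^2\ge n(1-\sigma^2)-2\sqrt{Kn}$. We have
$\E B_m(\beta)=(n-m)(1-\sigma^2)$ and $\E\tau_m^2(\beta)=1-\sigma^2$. It remains
to let $\sigma\to0$.

(ii) Consider the two priors under which $\beta(k)$, $k\le m$, are i.i.d.\
$\mathcal N(0,w_\pm)$ with $w_\pm=1\pm m^{-1/2}$. The posterior loss of the
cut-off $0$ minus that of the cut-off $m$ equals
\[
\frac{w_\pm-1}{w_\pm+1}\sum_{k\le m}z^2(k).
\]
So under each prior one fixed cut-off is the better choice for all $Y$. With
probability tending to one, the other choice costs at least $\sqrt m/3$ more.
The Kullback--Leibler divergence between the two marginal laws of $Y$ is
bounded. Hence, under one of the priors, the rule makes the wrong choice with
probability at least $1/C$. Its Bayes risk then exceeds that of the better
cut-off by $\sqrt m/C$, and the latter is at least $\E\min\{\|\beta\|^2,m\}$.
\end{proof}

\end{document}
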